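\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\cC}{\mathscr C}
\newcommand{\Cexp}{\mathscr C^{\mathrm{exp}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\WF}{\mathrm{WF}_A}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
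\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the holonomicity of $\Cexp$-class distributions]{Holonomicity of real $\Cexp$-class distributions: counterexamples and corrected statements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that distributions of $\Cexp$-class need not be analytically holonomic, in any dimension. This disproves the main theorem of a paper by Aizenbud, Cluckers, Raibaut and Servi. We then prove two corrected versions. Every distribution of $\Cexp$-class is locally the push-forward of a holonomic distribution on a compact analytic manifold, and hence is wave front holonomic. Holonomicity itself holds when the defining data are semialgebraic.
\end{abstract}

\maketitle

\section{Introduction}

The main theorem of Aizenbud, Cluckers, Raibaut and Servi \cite{ACRS} asserts that every distribution of $\Cexp$-class on an open set $U\subset\RR^n$ is holonomic in the real analytic sense, see Definitions \ref{def:distr} and \ref{def:hol}. \emph{This assertion is false, so it has no proof, simpler or otherwise.} We disprove it and give short proofs of two corrected versions. The first keeps the hypothesis and has a weaker conclusion. The second keeps the conclusion and has a stronger hypothesis.

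\begin{introtheorem}[Proof in Section \ref{sec:counter}]\label{thm:A}
The following bounded functions define distributions of $\Cexp$-class which are not holonomic on any neighborhood of the origin.
\begin{enumerate}
\item On $\RR^n$, for any $n\ge1$, the $C^\infty$ function
\[
u_1(x)=\int_0^1 a(t)\,e^{-t/|x_1|}\,dt,\qquad a(t)=\sum_{j\ge0}(t/2)^{k_j},\quad k_j=3^{2^j},
\]
with $u_1(x)=0$ when $x_1=0$.
\item On $\RR^2$, the function $u_2$ equal to $\tan(y/x)$ if $0<y<x<1$, and to $0$ elsewhere.
\item On $\RR^3$, the characteristic function $u_3$ of $\{0<y<x<1,\ 0<z<xe^{y/x}\}$.
\end{enumerate}
\end{introtheorem}

The step of \cite{ACRS} which fails is the theorem in its Section 3.2 saying that push-forward along a real analytic map, proper on the support, preserves holonomicity. Indeed, $u_2$ is the push-forward of a compactly supported holonomic distribution under $(x,t)\mapsto(x,xt)$, see Remark \ref{rem:push}. Our next result shows that this is the only obstruction. Write $\Rb=\RR\cup\{\infty\}$ for the real projective line.

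\begin{introtheorem}[Proof in Section \ref{sec:push}]\label{thm:B}
Let $u$ be a distribution of $\Cexp$-class on $U\subset\RR^n$, and let $V\subset U$ be open and subanalytic. There exist a compact real analytic manifold $M$, an analytic map $p:M\to\Rb^{\,n}$ and a holonomic distribution $v$ on $M$ such that $u=p_*v$ on $V$.
\end{introtheorem}

One may take for $V$ any ball in $U$, or $U$ itself if it is subanalytic.

\begin{introcorollary}[Proof in Section \ref{sec:push}]\label{cor:C}
Let $u$ and $V$ be as in Theorem \ref{thm:B}.
\begin{enumerate}
\item The distribution $u|_V$ extends to a tempered distribution on $\RR^n$.
\item The analytic wave front set $\WF(u|_V)$ lies in a finite union of conormal bundles of subanalytic analytic submanifolds of $V$. In particular, $u$ is analytic on a dense open subanalytic subset of $V$.
\end{enumerate}
\end{introcorollary}

All three counterexamples involve a transcendental restricted analytic function. Without such functions, the conclusion of \cite{ACRS} is correct. Functions of semialgebraic type are introduced in Definition \ref{def:elem}. They include all $\Cexp$-class functions built from semialgebraic data.

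\begin{introtheorem}[Proof in Section \ref{sec:alg}]\label{thm:D}
Let $u$ be a distribution on $U\subset\RR^n$ whose wavelet transform is of semialgebraic type. Then $u$ is holonomic. It is even algebraically holonomic on each ball whose closure lies in $U$.
\end{introtheorem}

\subsection{Motivation and context}
Wave front holonomicity was introduced by Aizenbud and Drinfeld \cite{AD}. Aizenbud and Cluckers \cite{AC} proved it for the non-archimedean $\Cexp$-class distributions of \cite{CHLR}. Corollary \ref{cor:C}(2) is the real analogue of their theorem. In \cite{ACRS}, wave front holonomicity is obtained as a consequence of holonomicity, so it needs a new proof. Corollary \ref{cor:C}(1) answers the question on temperedness raised at the end of \cite{ACRS}; a subclass was treated by Buggenhout, Stout and Vandebrouck \cite{BSV}.

The set defining $u_3$ is a variant of Osgood's example \cite{Osgood}, and $u_1$ combines Watson's lemma with a classical gap series argument. Theorem \ref{thm:D} rests on Bernstein's theory \cite{Bernstein}. Related results on integrals over semialgebraic sets and on bounded semialgebraic functions are in \cite{Oaku1} and \cite[Section 5]{Wei}.

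\subsection{Sketch of the proof and difference with the earlier approach}
Theorem \ref{thm:B} is proved as follows.
\begin{enumerate}
\item Up to normalization, the wavelet transform of $u$ is the regularization $F(x,\eps)$ of $u$ at scale $\eps$. It is an integral of elementary functions, which become integrable in all variables after multiplication by a subanalytic weight $g$.
\item After resolution of singularities, $\eps^{s_1-1}g^{s_2}F$ is the push-forward of a family of oscillating monomials. This family continues meromorphically in $(s_1,s_2)$, and it satisfies explicit first order equations.
\item Once the poles are cleared, a single Taylor coefficient at $s=0$ pushes forward to $u$.
\end{enumerate}
From \cite{ACRS} we borrow three ideas: the weight, its removal by complex powers, and the reduction to oscillating monomials. We use none of its results. Continuation of complex powers by resolution goes back to \cite{BG} and \cite{Atiyah}, and wave front sets of oscillating monomials are studied in \cite{AD}. The essential difference with \cite{ACRS} is that the weight is removed \emph{before} pushing forward. Moreover, the parameter $s_1$ replaces the anti-derivatives and the limit theorem for $\Cexp$-class functions, and a computation of symbols replaces the inductive treatment of the base case.

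Sections \ref{sec:Cexp} and \ref{sec:Dmod} contain the definitions and the basic lemmas. Of the results there, the counterexamples in Section \ref{sec:counter} need only Theorem \ref{thm:int} and Lemma \ref{lem:ode}. Section \ref{sec:resol} treats resolution, Section \ref{sec:push} proves Theorem \ref{thm:B} and Corollary \ref{cor:C}, and Section \ref{sec:alg} proves Theorem \ref{thm:D}.

\section{Functions and distributions of $\Cexp$-class}\label{sec:Cexp}

Throughout, subanalytic means definable in $\RR_{\rm an}$. For subsets of $\RR^n$ this is the same as being subanalytic in $\Rb^{\,n}$. We use standard o-minimal facts freely, see \cite{vdDM}. We put $I=(-1,1)$, and $s\to0^+$ denotes a limit along the positive reals.

\subsection{Functions}

\begin{defn}\label{def:Cexp}
Let $X$ be subanalytic. The ring $\cC(X)$ is generated by the subanalytic functions $X\to\RR$ and the logarithms of the positive ones. The ring $\Cexp(X)$ is generated by $\cC(X)$, the functions $e^{\ii f}$ with $f:X\to\RR$ subanalytic, and the functions
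\[
\gamma_{h,\ell}(x)=\int_\RR h(x,t)(\log|t|)^\ell e^{\ii t}\,dt,
\]
where $\ell\in\NN$ and $h$ is subanalytic and integrable in $t$ for each $x$.
\end{defn}

Both classes are stable under precomposition with subanalytic maps.

\begin{theorem}[{\cite[Theorem 1.3]{CM}, \cite[Theorem 2.12]{CCMRS}}]\label{thm:int}
Let $f$ lie in $\cC(X\times\RR^k)$, respectively in $\Cexp(X\times\RR^k)$, and suppose that $f(x,\cdot)$ is integrable for each $x$. Then $x\mapsto\int f(x,t)\,dt$ lies in $\cC(X)$, respectively in $\Cexp(X)$.
\end{theorem}

\begin{defn}\label{def:elem}
An \emph{elementary function} is a product
\[
G=hLe^{\ii\phi},\qquad L=\log g_1\cdots\log g_r\quad(r\ge0),
\]
where $h,\phi,g_l$ are real subanalytic functions and $g_l>0$. We say that $G$ has semialgebraic data if $h,\phi,g_l$ are semialgebraic. A function on a semialgebraic set is of \emph{semialgebraic type} if it is a finite sum of absolutely convergent integrals $z\mapsto\int_{I^k}G(z,t)\,dt$ of elementary functions with semialgebraic data.
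\end{defn}

The substitution $t_j\mapsto t_j/(1-t_j^2)$ shows that one could equally integrate over $\RR^k$.

\begin{lem}\label{lem:weight}
Let $D\subset\RR^d$ be subanalytic and let $F\in\Cexp(D)$. There are finitely many elementary functions $G_j=h_jL_je^{\ii\phi_j}$ on some $D\times I^k$, and a subanalytic $g:D\to(0,1]$, such that
\[
F(z)=\sum_j\int_{I^k}G_j(z,t)\,dt
\]
and such that each $g(z)\,|h_j|\,(1+|L_j|)$ is integrable on $D\times I^k$.
\end{lem}

\begin{proof}
The function $F$ is a sum of products of an elementary function of $z$ and several functions $\gamma_{h,\ell}$. Write each product as a multiple integral, make the above substitution, and add dummy variables so that $k$ is the same for all terms. This gives the $G_j$.

By Puiseux expansion, an integrable subanalytic function of one variable stays integrable after multiplication by $(1+|\log|t||)^\ell$. Hence $\sum_j|h_j|(1+|L_j|)$ is integrable in $t$ for each $z$. It is of $\cC$-class because $|\log a|=\log\max(a,1/a)$. By Theorem \ref{thm:int} its integral lies in $\cC(D)$. Since $|\log a|\le a+1/a$, this integral is bounded by a subanalytic function $B(z)\ge1$. Take $g=B^{-1}(1+|z|^2)^{-d}$.
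\end{proof}

\subsection{Distributions}
Fix an even, nonnegative $\psi\in C_c^\infty(\RR)$ of $\Cexp$-class, with integral $1$ and subanalytic support. Put $\Psi(x)=\prod_i\psi(x_i)$.

\begin{defn}[{\cite[Section 5]{ACRS}}]\label{def:distr}
The \emph{wavelet transform} of a distribution $u$ on $U\subset\RR^n$ is
\[
\cW(u)(x,\lambda)=\la u,\Psi(\lambda(x-\cdot))\ra,\qquad (x,\lambda)\in\RR^n\times\RR_{>0},
\]
with the value $0$ when the test function is not supported in $U$. The distribution $u$ is of \emph{$\Cexp$-class} if $\cW(u)$ is.
\end{defn}

Let $V\subset U$ be open and subanalytic. Choose $R\ge1$ such that $\Psi$ is supported in the ball of radius $R$ around $0$, and put
\begin{equation}\label{eq:F}
\begin{gathered}
D=\{(x,\eps)\mid x\in V,\ 0<2R\eps<\min(1,\operatorname{dist}(x,\RR^n\smallsetminus V))\},\\
F(x,\eps)=\eps^{-n}\,\cW(u)(x,1/\eps)\quad\text{on }D.
\end{gathered}
\end{equation}
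The set $D$ is open and subanalytic. We extend $F$ by zero outside $D$.

\begin{lem}\label{lem:mellin}
For each compact $K\subset V$ there are $C,N\ge1$ with $|F(x,\eps)|\le C\eps^{-N}$ for $x\in K$ and $\eps>0$. For $\varphi\in C_c^\infty(V)$, the function
\[
\zeta_\varphi(s)=s\int_0^1\eps^{s-1}\Big(\int F(x,\eps)\varphi(x)\,dx\Big)d\eps
\]
is holomorphic for $\Re s>0$, and $\zeta_\varphi(s)\to\la u,\varphi\ra$ as $s\to0^+$.
\end{lem}

\begin{proof}
Put $\Psi_\eps=\eps^{-n}\Psi(\cdot/\eps)$, so that $F(x,\eps)=\la u,\Psi_\eps(x-\cdot)\ra$ on $D$. For $x\in K$ these test functions are supported in a fixed compact subset of $V$, on which $u$ has finite order. This gives the bound. For small $\eps$ the inner integral equals $\la u,\Psi_\eps*\varphi\ra$, which tends to $\la u,\varphi\ra$. In particular the inner integral is bounded on $(0,1)$. Finally, the probability measures $s\eps^{s-1}d\eps$ on $(0,1)$ concentrate at $0$ as $s\to0^+$.
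\end{proof}

\section{D-modules and distributions}\label{sec:Dmod}

Let $\cD$ be the sheaf of differential operators with holomorphic coefficients. We refer to \cite{Bjork93} for characteristic varieties.

\subsection{Holonomic distributions}

\begin{defn}[{\cite[Section 3.2]{ACRS}}]\label{def:hol}
A distribution $u$ on $U\subset\RR^n$ is \emph{holonomic} if each point of $U$ has a neighborhood $\Omega\subset\CC^n$ with a coherent left ideal $\cI\subset\cD|_\Omega$ such that $\cI u=0$ and the characteristic variety of $\cD|_\Omega/\cI$ has dimension at most $n$.
\end{defn}

The stalks $\cD_a$ are Noetherian. So it is equivalent to ask that, for each $a\in U$, the $\cD_a$-module generated by the germ of $u$ has a characteristic variety of dimension at most $n$. A distribution on a compact analytic manifold $M$ is a continuous linear form on $C^\infty(M)$. It is called holonomic if it is so in charts.

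The following consequence of holonomicity is standard. For $n=1$ it only says that $\cI_0\ne0$.

\begin{lem}\label{lem:ode}
Let $u$ be holonomic near $0\in\RR^n$ and let $1\le i\le n$. Then $u$ is killed near $0$ by a nonzero operator $\sum_{j=0}^d c_j(x)\partial_i^j$ whose coefficients are analytic near $0$.
\end{lem}

\begin{proof}
The characteristic variety is conic, and its projectivization in $\Omega\times\mathbb P^{n-1}(\CC)$ has dimension less than $n$. By Remmert's proper mapping theorem, its image in $\Omega$ is an analytic set of dimension less than $n$. Let $h\neq0$ be a holomorphic germ at $0$ vanishing on this image. Then $h\xi_1,\dots,h\xi_n$ vanish on the characteristic variety. By the Nullstellensatz, and by taking homogeneous parts in $\xi$, there is $N$ such that each $(h\xi_j)^N$ is the principal symbol of an element of $\cI_0$.

Let $K$ be the field of meromorphic germs at $0$. By induction on the order, $K\otimes_{\mathcal O_0}(\cD_0/\cI_0)$ is spanned over $K$ by the $\partial^\alpha$ with all $\alpha_j<N$. So the powers of $\partial_i$ are linearly dependent in it. Clearing denominators gives the operator.
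\end{proof}

\subsection{The base case}
Put
\[
\Lambda=\{(y,\eta)\mid y_1\eta_1=\dots=y_m\eta_m=0\}.
\]
Say that a distribution $w$ on an open subset of $\RR^m$ is of \emph{normal crossing type} if, at each point $a$, the characteristic variety of $\cD_aw$ lies in $\Lambda$. Such a $w$ is holonomic, and $\WF(w)\subset\Lambda$ by \cite[Theorem 8.6.1]{Hormander}.

In a short exact sequence, the characteristic variety of the middle term is the union of the other two. Hence linear combinations, with analytic coefficients, of distributions of normal crossing type are again of this type.

\begin{prop}[Base case]\label{prop:base}
Let $c=\pm1$ and $\mu\in\NN^m$. For $\nu\in\CC^m$ with all $\Re\nu_j>-1$, let $T(\nu)$ be the function equal to $y^\nu\exp(\ii c\,y^{-\mu})$ on $\RR_{>0}^m$ and to zero elsewhere. For $N\in\NN$ put
\[
B_N(\nu)=\prod_{j:\ \mu_j=0}(\nu_j+1)\cdots(\nu_j+N).
\]
Then $S=B_NT$ extends to a holomorphic family of distributions on $\{\Re\nu_j>-N-1\text{ for all }j\}$. All the derivatives $\partial_\nu^\kappa S(\nu)$ are of normal crossing type.
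\end{prop}

\begin{proof}
If all $\Re\nu_j$ are large, then $T(\nu)$ is $C^1$ on $\RR^m$. With $e_j$ the standard basis vectors, differentiation gives
\begin{align*}
(\nu_j+1)T(\nu)&=\partial_jT(\nu+e_j)&&\text{if }\mu_j=0,\\
\ii c\mu_jT(\nu)&=(\nu_j+\mu_j+1)T(\nu+\mu)-\partial_jT(\nu+\mu+e_j)&&\text{if }\mu_j>0.
\end{align*}
Apply the first identity $N$ times for each $j$ with $\mu_j=0$. If $\mu\ne0$, apply the second one $N$ times as well. This writes $B_N(\nu)T(\nu)$ as a finite sum of terms $P(\nu,\partial)T(\nu+\rho)$, with $P$ a polynomial and all $\rho_j\ge N$. That sum is the required extension.

Put $\theta_j=y_j\partial_j$. The operators
\[
y^\mu(\theta_j-\nu_j)+\ii c\mu_j,\qquad \mu_l(\theta_j-\nu_j)-\mu_j(\theta_l-\nu_l)\qquad(1\le j,l\le m)
\]
kill $S(\nu)$ when all $\Re\nu_j$ are large, and hence for all $\nu$. Their symbols of order one are $y^\mu y_j\eta_j$ and $\mu_ly_j\eta_j-\mu_jy_l\eta_l$. Consider a common zero of these symbols. If $y^\mu\ne0$, the first ones give $y_j\eta_j=0$ for all $j$. If $y^\mu=0$, there is $l$ with $\mu_l>0$ and $y_l=0$, and the second ones give the same conclusion. So the common zeros lie in $\Lambda$.

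Differentiate the equations with respect to $\nu$. We find that the same operators kill $\partial_\nu^\kappa S(\nu)$ modulo the $\cD$-module generated by the $\nu$-derivatives of lower order. Induction on $|\kappa|$ finishes the proof.
\end{proof}

\section{Non-holonomic distributions of $\Cexp$-class}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The functions $u_2$ and $u_3$ are subanalytic, since $\tan$ and $\exp$ are only evaluated on $[0,1]$. The series $a$ converges for $|t|<2$, so $a|_{[0,1]}$ is subanalytic. Moreover,
\begin{equation}\label{eq:exp}
e^{-r}=\frac1\pi\int_\RR\frac{e^{\ii r\tau}}{1+\tau^2}\,d\tau\qquad(r\ge0).
\end{equation}
Hence $u_1$ is a $\Cexp$-class function by Theorem \ref{thm:int}. The same theorem shows that the wavelet transforms $\int u_i(y)\Psi(\lambda(x-y))\,dy$ are of $\Cexp$-class. So $u_1,u_2,u_3$ are distributions of $\Cexp$-class.

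\smallskip
(1) Write $u_1(x)=f(x_1)$. We first compute the Taylor series of $f$. For $x>0$, the integral $\int_0^1t^ke^{-t/x}dt$ differs from $k!\,x^{k+1}$ by a function all of whose derivatives tend to $0$ as $x\to0$. We also have $|\partial_x^re^{-t/x}|\le C_rx^{-r}e^{-t/(2x)}$. So a remainder $O(t^N)$ in $a$ contributes $O(x^{N+1-r})$ to $f^{(r)}(x)$. It follows that $f$ is $C^\infty$ on $[0,\infty)$, with Taylor series
\[
\hat f=\sum_{j\ge0}k_j!\,2^{-k_j}x^{k_j+1}
\]
at $0$. All the exponents are even, so the even function $f$ is $C^\infty$ on $\RR$.

Suppose that $u_1$ is holonomic near $0$. Apply Lemma \ref{lem:ode} with $i=1$, and fix small values of $x_2,\dots,x_n$ for which the operator stays nonzero. We obtain a nonzero ordinary differential operator $P$, with coefficients analytic near $0$, such that $P\hat f=0$. After multiplying $P$ by an integer power of $x$, we can write
\[
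P=\sum_{r\ge0}x^rp_r(x\partial_x),\qquad p_0\ne0,
\]
with polynomials $p_r$ of degree at most $d$. By convergence, there are $C,R\ge1$ with $|p_r(k)|\le CR^rk^d$ for all $k\ge1$. The vanishing of the coefficient of $x^{k_j+1}$ in $P\hat f$ gives
\[
|p_0(k_j+1)|\,k_j!\,2^{-k_j}\le\sum_{i<j}|p_{k_j-k_i}(k_i+1)|\,k_i!\le j\,CR^{k_j}(k_j+1)^d\,k_{j-1}!.
\]
Now $k_{j-1}!\le\exp(k_{j-1}^2)=e^{k_j}$, and $|p_0(k_j+1)|$ is bounded away from zero for large $j$. Hence $k_j!\le C_1^{k_j}$ for some constant $C_1$ and all large $j$, which is absurd.

\smallskip
(2) Suppose that a nonzero operator $\sum_jc_j(x,y)\partial_y^j$ kills $u_2$ near $0$. Then
\[
\sum_jx^{-j}c_j(x,xt)\tan^{(j)}(t)=0
\]
for $0<t<1$ and small $x>0$. Expand in powers of $x$. The lowest power occurring in the $x^{-j}c_j(x,xt)$ gives an identity $\sum_{j\le d}q_j(t)\tan^{(j)}(t)=0$, with polynomials $q_j$ and $q_d\ne0$. This identity persists on $\CC$. At a pole of $\tan$ which is not a zero of $q_d$, its left side has a pole of order $d+1$. This is a contradiction, so $u_2$ is not holonomic by Lemma \ref{lem:ode}.

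\smallskip
(3) Suppose that $P=\sum_{j\le d}c_j\partial_z^j$ kills $u_3$ near $0$, with $c_d\ne0$. Clearly $d\ge1$. Near the surface $z=xe^{y/x}$, $0<y<x$, use $w=z-xe^{y/x}$ as the third coordinate. There $u_3$ is the characteristic function of $\{w<0\}$, and the most singular term of $Pu_3$ is $-c_d|_{w=0}\,\delta^{(d-1)}(w)$. Hence $c_d(x,xt,xe^t)=0$ for $0<t<1$ and small $x>0$. Each homogeneous component $q$ of $c_d$ therefore satisfies $q(1,t,e^t)=0$. Since $e^t$ is transcendental over $\CC(t)$, we get $c_d=0$. Again Lemma \ref{lem:ode} applies.
\end{proof}

\begin{remark}\label{rem:push}
Let $v(x,t)$ be $x\tan t$ on $(0,1)^2$ and zero elsewhere. Near its support, $v$ is an analytic function times a product of Heaviside functions of the coordinates, so it is holonomic. Its push-forward under $(x,t)\mapsto(x,xt)$ is $u_2$. This contradicts the push-forward theorem of \cite[Section 3.2]{ACRS}.

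The direct image theorem for analytic $\cD$-modules requires properness on the support of the module in the \emph{complex} domain. Compactness of the real support does not provide this. In the example, the complex fiber over the origin is a line, and the obstruction is the infinite set of poles of $\tan$ on it.
\end{remark}

\section{A resolution result for subanalytic functions}\label{sec:resol}

We combine two published theorems.

\begin{theorem}[{\cite[Theorem 1.1]{BP}}]\label{thm:BP}
Let $X$ be a closed subanalytic subset, of dimension $m$, of an analytic manifold $Y$. There are an analytic manifold $X'$ of pure dimension $m$, a proper analytic map $\pi:X'\to Y$ with image in $X$, and a smooth open subanalytic subset $X_0\subset X$ with the following properties. One has $\dim(X\smallsetminus X_0)<m$, and $E=\pi^{-1}(X\smallsetminus X_0)$ is a simple normal crossings hypersurface. The preimage of each connected component $W$ of $X_0$ is a finite union of open and closed subsets of $\pi^{-1}(X_0)$, each mapped isomorphically onto $W$.
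\end{theorem}

\begin{theorem}[{Hironaka; see \cite[Theorem 1.10]{BM}}]\label{thm:Hir}
Let $\mathcal J$ be a coherent ideal on a compact analytic manifold, nonzero on each component. There is a finite composite $\beta$ of blowings-up with smooth nowhere dense centers such that the product of $\beta^*\mathcal J$ and the Jacobian of $\beta$ is locally generated by a monomial in suitable coordinates.
\end{theorem}

\begin{prop}\label{prop:resol}
Let $A\subset\RR^m$ be open and subanalytic, and let $f_1,\dots,f_r:A\to\RR$ be subanalytic. There are a compact analytic manifold $M$, an open set $M^\circ\subset M$, and analytic maps $\sigma:M\to\Rb^{\,m}$ and $\tilde f_j:M\to\Rb$ such that the following hold.
\begin{enumerate}
\item The map $\sigma$ is a diffeomorphism from $M^\circ$ onto a subset of $A$ of full measure, and $\tilde f_j=f_j\circ\sigma$ on $M^\circ$.
\item Each point of $M$ is the center of a chart $y$ in which $M^\circ$ is a union of orthants, up to a null set. In this chart each $\tilde f_j$, and the Jacobian of $\sigma$, is either identically zero or an analytic unit times $y^a$ for some $a\in\ZZ^m$.
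\end{enumerate}
\end{prop}

\begin{proof}
The $f_j$ are analytic on a dense open subanalytic subset of $A$. Let $\Gamma$ be the graph of $(f_1,\dots,f_r)$ over this subset, and let $X$ be its closure in $\Rb^{\,m+r}$. Then $\Gamma$ is open in $X$ and $\dim(X\smallsetminus\Gamma)<m$.

Apply Theorem \ref{thm:BP}; the manifold $X'$ is compact. Choose one sheet over each component of $X_0$, and let $X_0'$ be the union of these sheets. It is a union of components of $X'\smallsetminus E$. Discard the components of $X'$ which do not meet it. On the remaining ones, no coordinate of $\pi$ is identically $\infty$, and the first $m$ coordinates have a Jacobian which is not identically zero.

On each component, apply Theorem \ref{thm:Hir} to the product of the ideal of $E$, the ideal of this Jacobian, and the ideals of zeros and of poles of those coordinates of $\pi$ which are not identically zero. We get $\beta:M\to X'$. Put $(\sigma,\tilde f)=\pi\circ\beta$, and let $M^\circ$ be $\beta^{-1}(X_0'\cap\pi^{-1}\Gamma)$ with the exceptional divisors removed. Then (1) is clear. Property (2) holds because every analytic factor of a monomial is a unit times a monomial, and because $X_0'\smallsetminus\pi^{-1}\Gamma$ is a null set.
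\end{proof}

\section{Push-forwards and wave front sets}\label{sec:push}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $D$ and $F$ be as in \eqref{eq:F}, and write $z=(x,\eps)$. Take $G_j$ and $g$ from Lemma \ref{lem:weight}. For each $j$, apply Proposition \ref{prop:resol} on $D\times I^k$ to the functions $\eps$, $g$ and the subanalytic functions occurring in $G_j$. Let $M$ be the disjoint union of the resulting manifolds, and let $p:M\to\Rb^{\,n}$ be the $x$-component of $\sigma$.

For $s=(s_1,s_2)$ with $\Re s_1,\Re s_2\ge1$, define an integrable density $\omega(s)$ on $M$. On the $j$-th piece it is
\[
\omega(s)=\mathbf 1_{M^\circ}\cdot\sigma^*\big(s_1\,\eps^{s_1-1}g^{s_2}G_j\,|dz\,dt|\big).
\]
For $\varphi\in C_c^\infty(V)$, the change of variables formula and Fubini's theorem give
\begin{equation}\label{eq:Z}
\la\omega(s),\varphi\circ p\ra=Z_\varphi(s):=s_1\int_D\eps^{s_1-1}g^{s_2}F\varphi\,dz.
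\end{equation}

\smallskip
\emph{Step 1: continuation on $M$.} Put $\Sigma=\{\Re s_1>-1,\ \Re s_2>-1\}$. We claim that, for some nonzero polynomial $b(s)$, the family $b(s)\omega(s)$ extends holomorphically to $\Sigma$, and that its Taylor coefficients at $0$ are of normal crossing type in the charts of a finite atlas. Since $M$ is compact and holomorphic extensions are unique, it suffices to prove this in a small chart around a given point. One then multiplies the polynomials $b$.

Take a chart as in Proposition \ref{prop:resol}(2). Drop the index $j$ and the tildes. We may assume that the chart meets $M^\circ$ and that $h\not\equiv0$, since otherwise $\omega=0$ there. If $\phi$ is finite at the center, then $e^{\ii\phi}$ is analytic, and we put $\mu=0$. Otherwise $\phi=w\,y^{-\mu}$, with $w$ a unit, $\mu\in\NN^m$ and some $\mu_l>0$. Replacing $y_l$ by $y_l|w|^{-1/\mu_l}$ gives $\phi=\pm y^{-\mu}$ and preserves property (2).

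We treat each orthant of $M^\circ$ separately, and reflect it onto the positive one. Let $\alpha$, $\beta$ and $a$ be the exponents of $\eps$, of $g$, and of $\eps^{-1}h\operatorname{Jac}(\sigma)$. Since $\eps$ and $g$ are bounded, $\alpha,\beta\in\NN^m$. Since $g\,h\operatorname{Jac}(\sigma)$ is integrable, all entries of $a+\alpha+\beta$ are greater than $-1$.

Each $\log g_l$ is an analytic function plus a linear combination of $\log y_1,\dots,\log y_m$. Multiplying $T(\nu)$ by $\log y_i$ amounts to differentiating it in $\nu_i$. So the contribution of the orthant to $\omega(s)$ is
\[
\sum_{|\kappa|\le r}A_\kappa(s,y)\,(\partial_\nu^\kappa T)(a+s_1\alpha+s_2\beta)\,|dy|,
\]
with $T$ as in Proposition \ref{prop:base}, and with $A_\kappa$ analytic in $y$ and entire in $s$. Choose $N>|a_i|+\alpha_i+\beta_i$ for all $i$, and put
\[
b(s)=B_N(a+s_1\alpha+s_2\beta)^{r+1}.
\]
This polynomial is nonzero, because $b(1,1)\ne0$. For $|\kappa|\le r$, the product $B_N^{r+1}\partial_\nu^\kappa T$ is a combination of $\nu$-derivatives of $S=B_NT$, with coefficients polynomial in $\nu$. The claim now follows from Proposition \ref{prop:base}.

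\smallskip
\emph{Step 2: one coefficient gives $u$.} Let $\widetilde\omega(s)$ be the extension of $b(s)\omega(s)$ to $\Sigma$. Write
\[
b(s)=s_2^{l_2}b_1(s),\qquad b_1(s_1,0)=s_1^{l_1}b_2(s_1),\qquad b_2(0)\ne0.
\]
Let $v$ be the coefficient of $s_1^{l_1}s_2^{l_2}$ in $\widetilde\omega$, divided by $b_2(0)$. It is holonomic by Step 1. We show that $p_*v=u$ on $V$. We use twice the following remark: if $f$ is holomorphic near $0$ and $f(s)/s^l$ has a finite limit as $s\to0^+$, then this limit is the coefficient of $s^l$ in $f$.

Fix $\varphi\in C_c^\infty(V)$, and let $N$ be given by Lemma \ref{lem:mellin} for the support of $\varphi$. Then $Z_\varphi$ is holomorphic for $\Re s_1>N$ and $\Re s_2>0$. By \eqref{eq:Z} and analytic continuation, $\la\widetilde\omega(s),\varphi\circ p\ra=b(s)Z_\varphi(s)$ on this domain. By dominated convergence, $Z_\varphi(s)\to\zeta_\varphi(s_1)$ as $s_2\to0^+$. Hence
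\[
\frac1{l_2!}\la\partial_{s_2}^{l_2}\widetilde\omega(s_1,0),\varphi\circ p\ra=s_1^{l_1}b_2(s_1)\zeta_\varphi(s_1)
\]
for $\Re s_1>N$. Both sides are holomorphic for $\Re s_1>0$, so the equality holds there too. Divide by $s_1^{l_1}$ and let $s_1\to0^+$. Lemma \ref{lem:mellin} gives $\la v,\varphi\circ p\ra=\la u,\varphi\ra$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(1) Extension by zero maps the Schwartz space of $\RR^n$ continuously into $C^\infty(\Rb^{\,n})$. So the restriction of $p_*v$ to $\RR^n$ is tempered.

(2) Cover $M$ by finitely many cubes, each relatively compact in one of the charts above. Partition each cube according to which coordinates vanish. Since $v$ is of normal crossing type, this gives finitely many subanalytic submanifolds $S\subset M$ whose conormal bundles cover $\WF(v)$ and the zero section. By the stratification of subanalytic maps \cite{Hardt}, each $S\cap p^{-1}(V)$ is a finite union of submanifolds $S'$, each mapped submersively by $p$ onto a subanalytic analytic submanifold $p(S')$ of $V$.

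Let $(x,\xi)\in\WF(u|_V)$. We use the estimate for wave front sets of proper push-forwards \cite[Section 8.5]{Hormander}. It provides $y\in p^{-1}(x)$ such that ${}^tdp_y\,\xi$ is zero or belongs to $\WF(v)$. Thus ${}^tdp_y\,\xi$ vanishes on $T_yS$ for some $S$ containing $y$, and hence on $T_yS'$ for some $S'$ containing $y$. This means that $\xi$ is conormal to $p(S')$ at $x$. In particular, $u$ is analytic outside the closures of those $p(S')$ which have dimension less than $n$.
\end{proof}

\section{Algebraic holonomicity}\label{sec:alg}

No resolution of singularities is needed in this section. Let $A_m(K)$ be the Weyl algebra over a field $K$ of characteristic zero. Let $\cB_j$ be the span of the $y^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le j$. An element $w$ of an $A_m(K)$-module is called holonomic if $\dim_K\cB_jw=O(j^m)$. A distribution on an open subset of $\RR^m$ is \emph{algebraically holonomic} if this holds with $K=\CC$. It is then holonomic in the sense of Definition \ref{def:hol}, since the growth exponent is the dimension of the characteristic variety.

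Holonomic elements are stable under sums and under multiplication by polynomials. They are also stable under division by a polynomial $q$ which acts invertibly, because $\cB_j(q^{-1}w)\subset q^{-j-1}\cB_{cj}w$ for a constant $c$. We use two results of Bernstein \cite{Bernstein}, see also \cite[Chapter 1]{Bjork79}.
\begin{itemize}
\item[(B1)] Let $w$ be holonomic and let $q\in K[y]$ be nonzero. Then the formal product $wq^s$ is holonomic over $K(s)$. Moreover, $b(s)\,wq^s=P(s)\,wq^{s+1}$ for some nonzero $b\in K[s]$ and some $P\in A_m(K)[s]$.
\item[(B2)] If $\mathcal N$ is a holonomic $A_m(K)$-module, then $\mathcal N/\partial_m\mathcal N$ is a holonomic $A_{m-1}(K)$-module.
\end{itemize}
Let $w$ be an algebraically holonomic distribution on $O\times\RR^k$, supported in $O\times[-1,1]^k$. Integration over $t\in\RR^k$ is defined on $\mathcal N=A_m(\CC)w$ and kills each $\partial_{t_i}\mathcal N$. So (B2) shows that $\int w\,dt$ is algebraically holonomic on $O$.

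The next lemma is essentially due to Bernstein and to Kashiwara and Kawai, see \cite[Section 2]{Oaku2}. We include the proof.

\begin{lem}\label{lem:reg}
Let $O\subset\RR^m$ be open and let $q\ne0$ be a real polynomial. Let $f$ be a function such that $q^Nf$ is locally integrable on $O$ for some $N$. Put $O_+=O\cap\{q>0\}$, and let $T(s)$ be $q^sf$ on $O_+$ and zero elsewhere.
\begin{enumerate}
\item If $Q(s)\in A_m(\CC)[s]$ kills $q^sf$ on $O_+$ for all $s$, then it kills $T(s)$ on $O$ for $\Re s$ large.
\item If $f$ is algebraically holonomic on $O_+$, then $T$ extends meromorphically to $\CC$, and its Laurent coefficients are algebraically holonomic on $O$.
\item If $f$ is locally integrable on $O$ and algebraically holonomic on $O\cap\{q\ne0\}$, then it is algebraically holonomic on $O$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a test function $\varphi$ and $\eta>0$ we have $\la T(s),{}^tQ(s)(\chi(q/\eta)\varphi)\ra=0$. This differs from $\la T(s),{}^tQ(s)\varphi\ra$ by $O(\eta^{\Re s-N-\operatorname{ord}Q})$. Let $\eta\to0$.

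(2) By (B1) and (1), we have $b(s)T(s)=P(s)T(s+1)$, which gives the continuation. The $\CC[s]$-module $E_j=\CC[s]\cB_j\,(fq^s)$ is finitely generated and torsion free. So it is free, and its rank is $O(j^m)$ by (B1). By (1), it maps onto $\CC[s]\cB_jT$.

Suppose that $T$ has a pole of order at most $r$ at $s_0$, and let $T_l$ be the coefficient of $(s-s_0)^l$. Taking this coefficient defines a linear map on $E_j/(s-s_0)^{l+r+1}E_j$ whose image contains $\cB_jT_l$. Hence $\dim\cB_jT_l=O(j^m)$.

(3) Apply (2) to $q^2$. Since $T(s)\to f$ as $s\to0^+$, the constant coefficient of $T$ at $0$ is $f$.
\end{proof}

Below, functions are extended by zero to the whole space.

\begin{lem}\label{lem:generic}
Let $G(z,t)$ be an elementary function with semialgebraic data on $\RR^d\times\RR^k$. There is a real polynomial $q\ne0$ such that, on $\{q\neq0\}$, the function $G$ is analytic and algebraically holonomic, and is also holonomic over $A_k(\CC(z))$. Every nonzero multiple of $q$ has the same properties.
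\end{lem}

\begin{proof}
Write $y=(z,t)$. Choose $q$ such that $h,\phi,g_l$ are analytic and $g_l>0$ on $\{q\ne0\}$. This set has finitely many components. On each of them, $h,\phi,g_l$ generate a finite extension of $\CC(y)$, which is stable under derivation. The span over this field of the functions $e^{\ii\phi}\prod_{l\in J}\log g_l$, for all subsets $J$, is also stable under derivation.

Thus $G$ lies in a finite dimensional $\CC(y)$-vector space which is stable under derivation. Let $(v_i)$ be a basis, and let $\delta$ be a common denominator for the coordinates of $G$ and of the first derivatives of the $v_i$. Then $\cB_jG$ lies in the span of the $\delta^{-j-1}y^\alpha v_i$ with $|\alpha|\le c(j+1)$, for a constant $c$. This span has dimension $O(j^{d+k})$. The same count in the variables $t$, over $\CC(z)$, gives $O(j^k)$.
\end{proof}

\begin{prop}\label{prop:alg}
A function $F$ of semialgebraic type on $\RR^d$ is algebraically holonomic outside the zero set of a nonzero real polynomial.
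\end{prop}

\begin{proof}
We may assume that $F(z)=\int G(z,t)\,dt$, with $G$ vanishing for $t\notin I^k$. The function $|G|$ is bounded by a semialgebraic function $B$. Multiplying $B$ by the leading coefficient of a polynomial equation for it gives a locally bounded function. So we can choose $q$ in Lemma \ref{lem:generic} such that $q\ge0$ and $q^{1/2}G$ is locally bounded.

Apply (B1) over $\CC(z)$ and clear denominators. On $\{q>0\}$ we get
\[
b(s,z)\,Gq^s=P(s,z,t,\partial_t)\,Gq^{s+1},
\]
with polynomial coefficients and $b\ne0$. Fix $z$ with $q(z,\cdot)\not\equiv0$. By Lemma \ref{lem:reg}(1), this identity holds between compactly supported distributions in $t$ when $\Re s$ is large. Integrating it gives
\[
b(s,z)\int Gq^s\,dt=\int R(s,z,t)\,Gq^{s+1}\,dt,
\]
where $R={}^tP(1)$ is a polynomial. Since $G(z,\cdot)$ is integrable, the left side is holomorphic for $\Re s>0$, and the right side is holomorphic for $\Re s>-1$.

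Write $b=s^lb_1$ with $q_0(z):=b_1(0,z)\not\equiv0$. Divide by $s^l$ and let $s\to0^+$. For almost all $z$ we obtain
\[
q_0(z)F(z)=\int G'(z,t)\,dt,\qquad G'=\frac1{l!}\,\partial_s^l\big(Rq^{s+1}\big)\big|_{s=0}\cdot G.
\]
The function $G'$ is a combination of the $q(\log q)^jG$, with polynomial coefficients. These are locally bounded elementary functions with semialgebraic data. So $G'$ is algebraically holonomic on $\RR^{d+k}$, by Lemmas \ref{lem:generic} and \ref{lem:reg}(3). By (B2), $q_0F$ is algebraically holonomic on $\RR^d$. Hence so is $F$ on $\{|q_0|^2\ne0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $V'$ be a ball with closure in $U$, and let $V\subset U$ be a slightly larger concentric ball. The function $F$ of \eqref{eq:F} is of semialgebraic type. By Lemma \ref{lem:mellin}, $\eps^NF$ is bounded on $O=V'\times\RR$ for some integer $N$. By Proposition \ref{prop:alg} and Lemma \ref{lem:reg}(3), it is algebraically holonomic on $O$. Hence $F$ is algebraically holonomic on $O\cap\{\eps>0\}$.

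By Lemma \ref{lem:reg}(2), the family $s\eps^{s-1}F$ extends meromorphically to $\CC$. Its constant coefficient $w$ at $s=0$ is algebraically holonomic on $O$, and is supported in $0\le\eps\le1$. For $\varphi\in C_c^\infty(V')$, the value of the family on $\varphi(x)$ is $\zeta_\varphi(s)$. This holds for $\Re s$ large, and hence for $\Re s>0$. Lemma \ref{lem:mellin} now gives $\int w\,d\eps=u|_{V'}$, and (B2) finishes the proof.
\end{proof}

\begin{remark}
By \eqref{eq:exp}, a suitable multiple $\psi$ of $\exp(-1/(1-x^2))\mathbf 1_I(x)$ is an admissible wavelet of semialgebraic type. With this choice, Theorem \ref{thm:D} applies for instance to every locally integrable elementary function with semialgebraic data on $\RR^n$.
\end{remark}

\subsection{Open questions}
Theorems \ref{thm:A} and \ref{thm:D} leave open which distributions of $\Cexp$-class are holonomic. Is it enough that all the restricted analytic functions used to build $\cW(u)$ satisfy holonomic systems with polynomial coefficients? One may also ask for an intrinsic description of the push-forwards in Theorem \ref{thm:B}, by differential equations whose coefficients are allowed to be subanalytic.

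\end{document}
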